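\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs,enumitem}
\usepackage[a4paper,hmargin=2.8cm,vmargin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\cc}{\mathsf c}
\newcommand{\sn}{\mathsf s}
\newcommand{\jb}[1]{\langle#1\rangle}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\normm}[1]{{\vert\kern-0.25ex\vert\kern-0.25ex\vert #1
\vert\kern-0.25ex\vert\kern-0.25ex\vert}}
\newcommand{\wt}{\widetilde}

\title[The Boltzmann equation with hard potentials]{A short proof of local
well-posedness for the Boltzmann equation with hard potentials}
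\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of H.-G.~Li, W.-X.~Li and
C.-J.~Xu on local existence and uniqueness for the inhomogeneous non-cutoff
Boltzmann equation with $\gamma\ge0$, $0<s<1$ and large data of polynomial
decay. We rewrite the weighted collision term so that only one of its arguments
carries the weight, and we measure it by its own Dirichlet form. No velocity
weight is then lost, and a plain energy estimate replaces the hypoelliptic
argument. The weight exponent is explicit, and existence requires no additional
$L^1$ moment. We also correct one time exponent in the original statement.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The conditional regularity theory of Imbert and Silvestre \cite{IS} calls for a
Cauchy theory of the non-cutoff Boltzmann equation with large data that decay
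only polynomially in velocity. For the whole range of hard potentials such a
theory was obtained by Li, Li and Xu \cite{LLX}, by means of a microlocal
hypoelliptic estimate. The aim of this paper is to derive their theorem from an
elementary energy estimate.

For $x\in\T^3$ and $v\in\R^3$, consider the Cauchy problem
\begin{equation}\label{eq}
\partial_tf+v\cdot\partial_xf=Q(f,f),\qquad f|_{t=0}=f_{in},
\end{equation}
where
\[
Q(g,f)=\int_{\R^3\times\mathbb S^2}|v-v_*|^\gamma b(\cos\theta)
(g'_*f'-g_*f)\,dv_*\,d\sigma .
\]
Primes and stars indicate evaluation at $v_*$ and at
\[
v'=\frac{v+v_*}2+\frac{|v-v_*|}2\sigma,\qquad
v'_*=\frac{v+v_*}2-\frac{|v-v_*|}2\sigma,
\]
and $\theta$ is the angle between $v-v_*$ and $\sigma$. The function $b$
vanishes for $\theta>\pi/2$, and
\begin{equation}\label{kern}
\sin\theta\,b(\cos\theta)\approx\theta^{-1-2s}\ \text{ on }(0,\pi/2],\qquad
0<s<1,\qquad\gamma\ge0 .
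\end{equation}
Solutions are understood in the sense of distributions, initial condition
included, with $Q$ given by its usual weak form \eqref{weak}.

\subsection{Notations and main result}

We write $\jb v=(1+|v|^2)^{1/2}$. The symbols $\norm\cdot$ and
$(\cdot,\cdot)$ without subscript refer to $L^2(\R^3_v)$, and $L^2_k$ is the
space with norm $\norm h_k=\norm{\jb v^kh}$. We set $X_k=H^3_xL^2_k$, with
$\norm h_{X_k}^2=\sum_{|\alpha|\le3}\norm{\jb v^k\partial_x^\alpha
h}_{L^2_{x,v}}^2$, and
$\norm h_{L^1_k}=\int_{\T^3\times\R^3}\jb v^k|h|\,dx\,dv$. The following spaces
are those of \cite{LLX}.

\begin{definition}
Let $\rho=1+\frac{14s+7\gamma}6$ and
\[
\normm h^2=\norm{\jb{D_v}^s\jb v^{\gamma/2}h}^2
+\norm{(-\Delta_{\mathbb S^2})^{s/2}\jb v^{\gamma/2}h}^2 .
\]
For $\ell\ge3\rho$, the spaces $\mathscr X_\ell$ and $\mathcal Y_\ell$ have
the norms
\begin{align*}
\norm h_{\mathscr X_\ell}^2&=\int_{\T^3}\Big(\norm{\jb v^\ell h}^2
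+\sum_{|\alpha|=3}\norm{\jb v^{\ell-3\rho}\partial_x^\alpha h}^2\Big)dx,\\
\norm h_{\mathcal Y_\ell}^2&=\int_{\T^3}\Big(\normm{\jb v^\ell h}^2
+\sum_{|\alpha|=3}\normm{\jb v^{\ell-3\rho}\partial_x^\alpha h}^2\Big)dx .
\end{align*}
\end{definition}

Given positive constants $m_0,M_0,E_0,H_0$, we assume that, for every $x$,
\begin{equation}\label{finite}
m_0\le\int f_{in}\,dv\le M_0,\qquad\int f_{in}|v|^2dv\le E_0,\qquad
\int f_{in}\log f_{in}\,dv\le H_0 .
\end{equation}
A function $f\ge0$ satisfies condition $\boldsymbol{(H)}$ if, on
$[0,T]\times\T^3$,
\[
\frac{m_0}2\le\int f\,dv\le2M_0,\qquad\int f|v|^2dv\le2E_0,\qquad
\int f\log f\,dv\le2H_0 .
\]

\begin{theorem}\label{main}
Assume \eqref{kern}, and let $\ell_0>\ell\ge3\rho+2\gamma+10$.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item If $0\le f_{in}\in\mathscr X_\ell$ satisfies \eqref{finite}, then for
some $T>0$ problem \eqref{eq} has a non-negative solution
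\[
f\in L^\infty([0,T],\mathscr X_\ell)\cap L^2([0,T],\mathcal Y_\ell)
\]
which satisfies $\boldsymbol{(H)}$. If moreover $f_{in}\in L^1_{\ell_0}$, then
\[
f\in L^\infty([0,T],L^1_{\ell_0})\cap L^1([0,T],L^1_{\ell_0+\gamma}).
\]
\item Every non-negative solution $g\in L^\infty([0,T],\mathscr X_\ell)$ of
\eqref{eq} which satisfies $\boldsymbol{(H)}$ coincides with $f$ on $[0,T]$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:time}
This contains the main theorem of \cite{LLX}, with one necessary correction.
The statement there has $L^2([0,T],L^1_{\ell_0+\gamma})$ where we have
$L^1([0,T],L^1_{\ell_0+\gamma})$. The proof in \cite{LLX} also gives the
exponent $1$, through the class $\mathcal M_T$ of its Section 4.
Appendix \ref{app} shows that for $\gamma>0$ the exponent $2$ is false,
whatever the choice of $\ell_0>\ell$. The exponent $2$ does hold when
$f_{in}\in L^1_{\ell_0+\gamma/2}$, and in particular when $\gamma=0$. To see
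this, apply Theorem \ref{main} with $\ell_0+\gamma/2$ and use
$\norm f_{L^1_{\ell_0+\gamma}}^2\le\norm f_{L^1_{\ell_0+\gamma/2}}
\norm f_{L^1_{\ell_0+3\gamma/2}}$.
\end{remark}

\begin{remark}
The time $T$ depends on $f_{in}$ itself, not only on its norm. In (ii), no
regularity of $g$ in the velocity variable is assumed.
\end{remark}

\subsection{Related works}

Local solutions with Gaussian decay were constructed in \cite{AMUXY1}. For soft
potentials, polynomial decay is treated in \cite{MY,HST1,HST2}, and uniqueness
of rough solutions is studied in \cite{HST2,DS}. Apart from \cite{LLX}, the
closest work is that of He and Jiang \cite{HJ}. They prove local
well-posedness for $0\le\gamma\le2$ in polynomially weighted Sobolev spaces,
with weights depending on the datum. Their proof combines Povzner's inequality,
the smoothing of the gain term, averaging lemmas and sharp bounds for $Q$. Both
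papers use weights that decrease with the number of derivatives, as does
Chaturvedi \cite{Ch} for the Landau equation.

Several ingredients below are borrowed. The two changes of variables and the
Fourier approach to coercivity come from \cite{ADVW}, which builds on Bobylev's
identity \cite{Bob}. Norms defined by the Dirichlet form, and comparisons
between them, appear in \cite{AMUXY2,GS}. Localization away from $v=v_*$ and
commutators with velocity mollifiers are used in \cite{AMUXY3}. The splitting
of a collision into a spherical and a radial motion is due to He \cite{He}; see
\cite{HZ} for bounds that are uniform in the cutoff. Weighted $L^p$ estimates
of Povzner type are found in \cite{DM,AMSY,Cao}, and the exchange of $v$ and
$v_*$ is classical in the homogeneous theory \cite{MW}. We approximate by an
angular cutoff as in \cite{HJ}, and add a damping term as in \cite{LLX}. From
\cite{LLX} we also take the idea that smallness of the time integral of the
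dissipation can replace smallness of the datum.

None of the estimates of these papers is assumed here. Besides standard
functional analysis, we only use two facts about the Legendre polynomials
$P_n$. First, the mean of a spherical harmonic $Y$ of degree $n$ over the
circle at angular distance $\vartheta$ from $\omega$ is
$P_n(\cos\vartheta)Y(\omega)$ (Funk--Hecke formula). Second, $|P_n|\le1$ on
$[-1,1]$, and \cite[Theorem 7.3.3]{Sz}
\begin{equation}\label{bern}
|P_n(\cos\vartheta)|\le(n\sin\vartheta)^{-1/2}\qquad(n\ge1,\ 0<\vartheta<\pi).
\end{equation}

\subsection{Difficulty and methodology}

The usual energy estimate suffers two losses. First, the upper and lower bounds
for $Q$ in terms of $\normm\cdot$ involve $\norm h_{s+\gamma/2}$, which the
dissipation does not control. In \cite{LLX} this term is recovered from
hypoellipticity, interpolation and a high $L^1$ moment. Second, the commutator
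of $Q(g,\cdot)$ with a weight $W=\jb v^k$ puts the whole weight on $g$.

The first loss comes from the choice of norm. When $v_*$ is frozen, a collision
acts on $v-v_*$ by a spherical mean followed by a dilation. The resulting
operator is therefore diagonal in spherical harmonics and in the Fourier
variable of $\log|v-v_*|$. Its symbol shows that it is bounded by its own
Dirichlet form. This gives a space $V$, with a norm stronger than
$\normm\cdot$, in which the upper and lower bounds match.

The second loss comes from the choice of bilinear form, of which \eqref{eq}
only sees the diagonal. We split the outgoing weight $W'$ into a share
inherited from $v$ and a share inherited from $v_*$, and exchange the particles
in the second share. This gives $(Q(f,f),WH)=\Gamma(f,Wf,H)$, where $\Gamma$ is
trilinear and
\[
|\Gamma(g,F,H)|\le C\norm g_{\gamma+6}\norm F_V\norm H_V,\qquad
\Gamma(g,H,H)\le-\lambda\norm H_V^2+C\norm H^2 .
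\]
The second bound holds when $g\ge0$ has positive mass. These are the bounds of
a quasilinear parabolic equation whose coefficients depend on a fixed low norm
of the solution.

\subsection{Proof scheme for Theorem \ref{main}}

\begin{enumerate}[leftmargin=*]
\item We prove the two bounds for $\Gamma$, uniformly in an angular cutoff.
\item We solve a damped cutoff equation by contraction. The two bounds give
uniform estimates on a uniform time interval, and a weak limit solves
\eqref{eq}.
\item For uniqueness, a mollifier shows that the difference of two solutions
has finite dissipation. The same two bounds and Gronwall's lemma then apply.
\end{enumerate}

\subsection{Choice of parameters in weight functions}

Throughout,
\[
l=\ell-3\rho\ge2\gamma+10 .
\]
By interpolation in $x$, we have $\mathscr X_\ell=X_l\cap L^2_xL^2_\ell$. The
whole argument closes in $X_l$, and the weights $\ell$ and $\ell_0$ are merely
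propagated. The exponents chosen in \cite{LLX}, which depend on the constants
in \eqref{finite}, lie in the range of Theorem \ref{main}.

\subsection{Organization of the paper and conventions for constants}

Sections \ref{s:pre}, \ref{s:apriori} and \ref{s:proof} contain the collision
estimates, the uniform bounds and the proof of Theorem \ref{main}. The letters
$C$ and $\lambda$ denote large and small positive constants, which depend on
the kernel and the weight exponents. From Section \ref{s:apriori} on they may
also depend on $m_0$ and on the norms of $f_{in}$. They do not depend on the
parameters $\eps,\delta,\eta,a$ below, unless a subscript says so.

\section{Preliminary estimates}\label{s:pre}

For $0\le\eps\le1$, let $Q_\eps$ be the collision operator with $b$ replaced by
$b\mathbf 1_{\theta>\eps}$, so that $Q_0=Q$. Put
\[
d\nu=2\pi\sin\theta\,b(\cos\theta)\mathbf 1_{\eps<\theta\le\pi/2}\,d\theta,
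\qquad\cc=\cos\frac\theta2,\qquad\sn=\sin\frac\theta2 .
\]
Then $\sn^2\le\frac12\le\cc^2$, and $\int\sn^2d\nu\approx1$ uniformly in
$\eps$. In this section $\eps>0$ unless otherwise stated.

\subsection{Collisions with a fixed centre}

We write $a=v_*$ and call it the centre. Let $v=a+r\omega$ with $|\omega|=1$,
and $\sigma=\cos\theta\,\omega+\sin\theta\,e$, where $e$ is a unit vector
orthogonal to $\omega$. Then
\begin{equation}\label{geom}
v'=a+\cc r(\cc\,\omega+\sn\,e),\qquad v'_*=a+\sn r(\sn\,\omega-\cc\,e).
\end{equation}
Let $\E$ denote the mean over $e$. If $\omega$ is uniformly distributed on the
sphere, then by rotation invariance so is any fixed unit combination of
$\omega$ and $e$. Hence, for $y\in\R^2\setminus\{0\}$,
\begin{equation}\label{cv}
\int\E\,h\big(a+r(y_1\omega+y_2e)\big)\,dv=|y|^{-3}\int h\,dv .
\end{equation}
In particular $\int\E h'\,dv=\cc^{-3}\int h\,dv$ and
$\int\E h'_*\,dv=\sn^{-3}\int h\,dv$.

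The weak form of the collision operator is
\begin{equation}\label{weak}
(Q_\eps(g,f),\phi)=\int g(a)\,\big(|v-a|^\gamma f,L_a\phi\big)\,da,\qquad
L_a\phi=\int(\E\phi'-\phi)\,d\nu .
\end{equation}
Since $|v'-v|=\sn r$ and $\E(v'-v)=-\sn^2r\omega$, Taylor's formula gives
\begin{equation}\label{taylor}
|\E\phi'-\phi|\le\sn^2\Big(r|\nabla\phi(v)|
+r^2\sup_{|u|\le|v|+|a|}|\nabla^2\phi(u)|\Big).
\end{equation}
Thus, if $|\nabla\phi|+|\nabla^2\phi|\le\jb v^k$ with $k\ge0$, then
\begin{equation}\label{dom}
|v-a|^\gamma|\E\phi'-\phi|\le C\sn^2\big(\jb v\jb a\big)^{k+\gamma+2}.
\end{equation}
For such $\phi$ and for $f,g\in L^2_{k+\gamma+4}$, formula \eqref{weak} makes
sense for $\eps=0$ and is continuous at $\eps=0$, by dominated convergence.

The Dirichlet form with centre $a$ and the associated norm are
\[
d_a(H)=\iint\E|H'-H|^2\,dv\,d\nu,\qquad N_a(H)^2=\norm H^2+d_a(H).
\]
Fix a smooth radial function $\psi\ge0$ of integral one, supported in the unit
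ball. For $0<\delta\le1$, let $S=S_\delta$ be the convolution in $v$ with
$\psi_\delta=\delta^{-3}\psi(\cdot/\delta)$.

\begin{lemma}\label{lem:centre}
Let $\phi$ be $C^1$ away from $a$. Then
\begin{gather}
|(F,L_aH)|\le CN_a(F)N_a(H),\label{sector}\\
\norm{(L_aS-SL_a)H}\le C\norm H,\label{LS}\\
N_a(\phi H)\le C\sup\big(|\phi|+|v-a||\nabla\phi|\big)\,N_a(H),\label{mult}\\
N_a(\phi)\le C\big(\norm\phi+\norm{\,|v-a|\nabla\phi}\big).\label{H1}
\end{gather}
Moreover $d_0(H)=d_0(\widehat H)$, where $\widehat H$ is the unitary Fourier
transform of $H$.
\end{lemma}

\begin{proof}
By translation we may take $a=0$. Let $A_\theta H=\E H'$. By \eqref{cv},
\begin{equation}\label{dA}
d_0(H)=\int\Big[(1+\cc^{-3})\norm H^2-2\operatorname{Re}(A_\theta H,H)\Big]d\nu .
\end{equation}
By \eqref{geom} and the Funk--Hecke formula,
$A_\theta H(v)=(M_\theta H)(\cc v)$, where $M_\theta$ multiplies the spherical
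harmonic component of degree $n$ by $P_n(\cc)$.

{\it Step 1 (Commutation).} The operators $S$ and $H\mapsto\widehat H$ commute
with rotations. Hence they preserve the degree and commute with $M_\theta$. The
Fourier transform turns the dilation $H\mapsto H(\cc\,\cdot)$ into its adjoint,
so $\widehat{A_\theta H}=A_\theta^*\widehat H$. With \eqref{dA} this gives
$d_0(H)=d_0(\widehat H)$. Similarly $S_\delta A_\theta=A_\theta S_{\cc\delta}$.
Thus $A_\theta S_\delta-S_\delta A_\theta=A_\theta(S_\delta-S_{\cc\delta})$ has
norm at most $\cc^{-3/2}\norm{\psi-\psi_\cc}_{L^1}\le C\sn^2$, and \eqref{LS}
follows.

{\it Step 2 (Diagonalization).} The map $H\mapsto e^{3u/2}H(e^u\omega)$ is
unitary onto $L^2(\R_u\times\mathbb S^2)$. Expand in spherical harmonics and
take the Fourier transform in $u$, with dual variable $\zeta$. Then $A_\theta$
becomes multiplication by $\cc^{-3/2}z$, where
\[
z=e^{-i\zeta y}P_n(\cc),\qquad y=-\log\cc .
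\]
Put $\Psi=\int(1-\operatorname{Re}z)\,d\nu\ge0$. By \eqref{dA}, the quadratic
form $N_0^2$ has the symbol
\begin{equation}\label{symb}
1+\int\Big[(1-\cc^{-3/2})^2+2\cc^{-3/2}(1-\operatorname{Re}z)\Big]d\nu
\ \ge\ 1+2\Psi .
\end{equation}
The symbol of $L_0$ is $\int(\cc^{-3/2}z-1)\,d\nu$, and its modulus is at most
$C+\Psi+\int|\sin\zeta y|\,d\nu$. Since
$1-\operatorname{Re}z\ge1-|\cos\zeta y|\ge\frac12\sin^2\zeta y$, estimate
\eqref{sector} follows from the Cauchy--Schwarz inequality and
\begin{equation}\label{osc}
\int|\sin\zeta y|\,d\nu\le C+C\int\sin^2\zeta y\,d\nu .
\end{equation}
To prove \eqref{osc}, note that $d\nu\approx y^{-1-s}dy$ on an interval
$(y_\eps,\frac12\log2)$, by \eqref{kern}. Let $y_*=\max(y_\eps,\pi/|\zeta|)$.
As $|\sin\zeta y|\le\min(1,|\zeta|y)$, the left side is at most $Cy_*^{-s}$.
This is bounded if $2y_*>\frac12\log2$. Otherwise $(y_*,2y_*)$ lies in the
interval and contains a period of $\sin^2\zeta y$, so the last integral in
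\eqref{osc} is at least $\lambda y_*^{-s}$.

{\it Step 3 (Multipliers).} The segment $[v,v']$ has length $\sn r$. Its points
$v_t=v+t(v'-v)$ have the form appearing in \eqref{cv}, with $y$ depending only
on $(t,\theta)$ and $\cc\le|y|\le1$. Hence
\[
|\phi'-\phi|\le C\sn\int_0^1|v_t-a|\,|\nabla\phi(v_t)|\,dt .
\]
With \eqref{cv} this gives \eqref{H1}. With
$\phi'H'-\phi H=\phi'(H'-H)+(\phi'-\phi)H$ it gives \eqref{mult}.
\end{proof}

\subsection{The dissipation norm}

We now compare different centres. Let
\[
\mathcal I(H)=\iint\min(1,\sn^2|\xi|^2)\,|\widehat H(\xi)|^2\,d\xi\,d\nu .
\]

\begin{lemma}\label{lem:move}
If $E\subset B_R$ and $|E|\ge1/R$, then for every $a\in\R^3$,
\[
\mathcal I(H)+\jb a^{-2}N_a(H)^2\le C_R\int_EN_{a'}(H)^2\,da' .
\]
\end{lemma}

\begin{proof}
Let $\xi'$ be the outgoing velocity of $\xi$ for the centre $0$, and let
$\xi^-=\xi-\xi'$, so that $|\xi^-|=\sn|\xi|$. By Lemma \ref{lem:centre},
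\[
d_a(H)=d_0\big(H(\cdot+a)\big)=d_0(e^{ia\cdot\xi}\widehat H)
=\iint\E\big|\widehat H(\xi')-e^{ia\cdot\xi^-}\widehat H(\xi)\big|^2d\xi\,d\nu .
\]
Set $p_{a,a'}=\iint\E|e^{i(a-a')\cdot\xi^-}-1|^2|\widehat H(\xi)|^2d\xi\,d\nu$.
The triangle inequality gives
\begin{equation}\label{tri}
p_{a,a'}\le2d_a(H)+2d_{a'}(H),\qquad
d_a(H)\le2d_{a'}(H)+8\jb{a-a'}^2\mathcal I(H).
\end{equation}
For $0<\kappa\le1$ and $\xi^-\ne0$, the points $a\in B_R$ with
$|e^{i(a-a')\cdot\xi^-}-1|\le\kappa\min(1,|\xi^-|)$ lie in at most
$C_R\jb{\xi^-}$ slabs of width $C\kappa/\jb{\xi^-}$. They therefore fill at
most half of $E$ if $\kappa=\kappa(R)$ is small. Thus
$\int_Ep_{a,a'}\,da\ge\lambda_R\mathcal I(H)$. Integrating the first inequality
of \eqref{tri} over $E\times E$ bounds $\mathcal I(H)$. Integrating the second
over $a'\in E$ then bounds $N_a(H)$.
\end{proof}

Define the Hilbert space $V=V_\eps$ and the class $\mathcal G_R$ by
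\[
\norm H_V^2=\int_{|a|\le1}N_a(\jb v^{\gamma/2}H)^2\,da,\qquad
\mathcal G_R=\Big\{g\ge0;\ \int g\,dv\ge\frac1R,\ \norm g_{\gamma+6}\le R\Big\}.
\]
We have $\norm H_{\gamma/2}\le\norm H_V\le C_\eps\norm H_{\gamma/2}$. As
$\eps\downarrow0$, the norm of $V_\eps$ increases to that of $V_0$, which is
defined by the same formula with $\eps=0$. For a given centre $a$ we write
\[
\wt H=|v-a|^{\gamma/2}H .
\]

\begin{lemma}\label{lem:V}
For $a\in\R^3$ and $g\in\mathcal G_R$,
\begin{gather}
N_a(H)\le C\jb a^2\norm H_V,\qquad
N_a(\wt H)\le C\jb a^{2+\gamma/2}\norm H_V,\label{Vup}\\
\norm H_V^2\le C_R\int g(a)N_a(\wt H)^2\,da .\label{Vlow}
\end{gather}
The operators $S_\delta$ and $\jb v^{-k}$, $k\ge0$, are bounded on $V_\eps$,
uniformly in $\delta$ and $\eps\in[0,1]$. Finally,
$\normm H\le C\norm H_{V_0}$.
\end{lemma}

\begin{proof}
Lemma \ref{lem:move} with $E=B_1$ gives
$N_a(\jb v^{\gamma/2}H)\le C\jb a\norm H_V$. Now \eqref{Vup} follows from
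\eqref{mult} with $\phi=\jb v^{-\gamma/2}$ and with
$\phi=|v-a|^{\gamma/2}\jb v^{-\gamma/2}$.

Let $g\in\mathcal G_R$. Its mass outside a large ball, together with its mass
on the part of this ball where $g$ is small, is at most $1/(2R)$. By the
Cauchy--Schwarz inequality there is thus a set $E\subset B_{C_R}$ with
$|E|\ge\lambda_R$, on which $g\ge\lambda_R$. Fix $\kappa$ with
$|B_{4\kappa}|=\lambda_R/2$. Covering $E$ by balls of radius $\kappa$, we find
$a_0$ such that the sets
\[
E_1=E\cap B(a_0,\kappa),\qquad E_2=E\setminus B(a_0,4\kappa)
\]
both have measure bounded below in terms of $R$. Take a cutoff $\chi_2$ equal
to $1$ on $B(a_0,2\kappa)$ and supported in $B(a_0,3\kappa)$, and let
$\chi_1=1-\chi_2$. If $a\in E_i$, then $\chi_i$ vanishes on $B(a,\kappa)$.
Hence \eqref{mult} with $\phi=\chi_i\jb v^{\gamma/2}|v-a|^{-\gamma/2}$ gives
$N_a(\chi_i\jb v^{\gamma/2}H)\le C_RN_a(\wt H)$. By Lemma \ref{lem:move},
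\[
\norm{\chi_iH}_V^2\le C_R\int_{E_i}N_a(\chi_i\jb v^{\gamma/2}H)^2da
\le C_R\int g(a)N_a(\wt H)^2da .
\]
Summing over $i$ proves \eqref{Vlow}.

A translation of $H$ only moves the centre in $N_a(\wt H)$. Hence \eqref{Vlow}
with $g=\mathbf 1_{B_1}$ and \eqref{Vup} show that translations of length at
most $1$ are uniformly bounded on $V$. The same is then true of $S_\delta$. For
$\jb v^{-k}$ use \eqref{mult}. These bounds persist at $\eps=0$ by monotone
convergence, as does the bound
\[
\mathcal I(\jb v^{\gamma/2}H)+N_0(\jb v^{\gamma/2}H)^2\le C\norm H_V^2
\]
given by Lemma \ref{lem:move}. For $\eps=0$ and $y>0$ we have
$1+\nu\{\sn\ge1/y\}\ge\lambda\jb y^{2s}$. Taking $y=|\xi|$ shows that
$\norm\cdot^2+\mathcal I$ controls the squared $H^s$ norm. By \eqref{bern},
$|z|\le\frac12$ when $\sn\ge4/n$, so the symbol \eqref{symb} is at least
$\lambda\jb n^{2s}$. Thus $N_0$ controls
$\norm{(-\Delta_{\mathbb S^2})^{s/2}\cdot}$, and the last assertion follows.
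\end{proof}

\subsection{Trilinear bound and coercivity estimate}

In the rest of this section, $k\ge\gamma+6$ and $W=\jb v^k$. The next
proposition is the core of the paper.

\begin{proposition}\label{prop:G}
There is a trilinear form $\Gamma=\Gamma_\eps$ such that, for
$Wf,H\in L^2_{\gamma/2}$,
\begin{equation}\label{rep}
(Q_\eps(f,f),WH)=\Gamma(f,Wf,H),
\end{equation}
and such that
\begin{align}
|\Gamma(g,F,H)|&\le C\norm g_{\gamma+6}\norm F_V\norm H_V,\label{up}\\
\Gamma(g,H,H)&\le-\lambda_R\norm H_V^2+C_R\norm H^2\qquad
\text{if }g\in\mathcal G_R.\label{coer}
\end{align}
\end{proposition}

\begin{proof}
{\it Step 1 (Sharing the weight).} Define
\[
\Theta=\frac{W'}{\cc^kW+\sn^kW_*},\qquad
\Theta_*=\frac{W'_*}{\sn^kW+\cc^kW_*}.
\]
By \eqref{geom} and the conservation of energy,
\begin{align*}
\jb{v'}^2&=\cc^2\jb v^2+\sn^2\jb a^2+2\tau\,\cc\sn\jb v\jb a,\\
\jb{v'_*}^2&=\sn^2\jb v^2+\cc^2\jb a^2-2\tau\,\cc\sn\jb v\jb a,
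\end{align*}
where $\tau=r(e\cdot a)/(\jb v\jb a)$. Here $\E\tau=0$, and $|\tau|\le1$
because $r|e\cdot a|\le|(v-a)\wedge a|=|v\wedge a|$. Thus
\[
\Theta=\Phi\Big(\frac{\sn\jb a}{\cc\jb v},\tau\Big),\qquad
\Theta_*=\Phi\Big(\frac{\cc\jb a}{\sn\jb v},-\tau\Big),\qquad
\Phi(y,\tau)=\frac{(1+2\tau y+y^2)^{k/2}}{1+y^k}.
\]
We have $0\le\Phi\le2^k$. Together with Taylor's formula for $y\le\frac12$,
this gives $|\Phi-1|\le Cy$ and $|\Phi-1-k\tau y|\le Cy^2$ for all $y\ge0$.
Therefore
\begin{equation}\label{Theta}
|\Theta-1|\le C\sn\frac{\jb a}{\jb v},\qquad
|\E\Theta-1|\le C\sn^2\frac{\jb a^2}{\jb v^2},\qquad
|\Theta_*-1|\le\frac C\sn\frac{\jb a}{\jb v}.
\end{equation}

In the weak form \eqref{weak} with $g=f$ and $\phi=WH$, substitute
$W'=\cc^k\Theta W+\sn^k\Theta W_*$. In the term containing $W_*$, make the
change of variables $(v,v_*,\sigma)\mapsto(v_*,v,-\sigma)$. It preserves
$\theta$ and $ff_*$, and it turns $\Theta W_*H'$ into $\Theta_*WH'_*$. This
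proves \eqref{rep} with
\begin{equation}\label{Gamma}
\Gamma(g,F,H)=\iiint g(a)|v-a|^\gamma F\;
\E\big[\cc^k\Theta H'+\sn^k\Theta_*H'_*-H\big]\,dv\,d\nu\,da .
\end{equation}
All integrals converge absolutely, by \eqref{cv} and since $\eps>0$.

{\it Step 2 (Upper bound).} Let $j=k-\gamma/2\ge6$. As $|v'-a|=\cc r$ and
$|v'_*-a|=\sn r$, we have $\Gamma(g,F,H)=\int g(a)(I_a+J_a)\,da$, where
\begin{align*}
I_a&=\iint\wt F\;\E\big[\cc^j\wt H'+\sn^j\wt H'_*-\wt H\big]\,dv\,d\nu,\\
J_a&=\iint\wt F\;\E\big[\cc^j(\Theta-1)(\wt H'-\wt H)+\cc^j(\Theta-1)\wt H
+\sn^j(\Theta_*-1)\wt H'_*\big]\,dv\,d\nu .
\end{align*}
Apply the three bounds of \eqref{Theta} to the three terms of $J_a$. By the
Cauchy--Schwarz inequality, \eqref{cv} and $j-\frac52\ge2$, and then by
\eqref{Vup},
\begin{equation}\label{Ja}
|J_a|\le C\jb a^2\norm{\wt F}_{-1}N_a(\wt H)
\le C\jb a^{\gamma+4}\norm F_{\gamma/2-1}\norm H_V .
\end{equation}
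By \eqref{cv} again,
\begin{equation}\label{Ia}
|I_a-(\wt F,L_a\wt H)|+|I_a-(|v-a|^\gamma F,L_aH)|\le C\norm{\wt F}\norm{\wt H}.
\end{equation}
Hence $|I_a|\le C\jb a^{\gamma+4}\norm F_V\norm H_V$, by \eqref{sector} and
\eqref{Vup}. Since $\int\jb a^{\gamma+4}|g|\,da\le C\norm g_{\gamma+6}$, we
obtain \eqref{up}.

{\it Step 3 (Coercivity).} Let $F=H$. Using
$2\wt H\wt H'=\wt H^2+\wt H'^2-(\wt H'-\wt H)^2$ and \eqref{cv}, we get
\[
I_a\le-\frac12\iint\cc^j\,\E(\wt H'-\wt H)^2dv\,d\nu
+\norm{\wt H}^2\int\Big(\frac{\cc^j+\cc^{j-3}}2+\sn^{j-3/2}-1\Big)d\nu .
\]
The last bracket is at most $\cc^2+\sn^4-1\le-\sn^2/2$. Thus
$I_a\le-\lambda N_a(\wt H)^2$. By \eqref{Vlow} and \eqref{Ja},
\[
\Gamma(g,H,H)\le-\lambda_R\norm H_V^2+C_R\norm H_{\gamma/2-1}\norm H_V .
\]
Finally $\norm H_{\gamma/2-1}\le\kappa\norm H_V+C_\kappa\norm H$ for every
$\kappa>0$, which gives \eqref{coer}.
\end{proof}

\subsection{Moment and commutator estimates}

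\begin{lemma}[Moment estimate]\label{lem:mom}
If $f\in\mathcal G_R$ and $\int\jb v^\gamma Wf\,dv<\infty$, then
\[
(Q_\eps(f,f),W)\le-\lambda_R\int\jb v^\gamma Wf\,dv+C_R\int Wf\,dv .
\]
\end{lemma}

\begin{proof}
The derivation of \eqref{rep} also applies with $H=1$. By \eqref{Theta} and
$\cc^k+\sn^k-1\le-\sn^2/2$,
\[
(Q_\eps(f,f),W)\le\iint f(a)\,Wf(v)\,|v-a|^\gamma
\big(-\lambda+C\jb a^2\jb v^{-1}\big)\,dv\,da .
\]
As $2^{-\gamma}\jb v^\gamma-\jb a^\gamma\le|v-a|^\gamma\le C\jb v^\gamma\jb
a^\gamma$, the right side is at most
$\int Wf\,(-\lambda_R\jb v^\gamma+C_R\jb v^{\gamma-1}+C_R)\,dv$. The middle
term is absorbed by the other two.
\end{proof}

The next lemma is needed only for uniqueness.

\begin{lemma}[Commutator estimate]\label{lem:com}
We have
\[
|\Gamma(g,U,SH)-\Gamma(g,SU,H)|\le C\norm g_{\gamma+6}\norm U_\gamma\norm H_V .
\]
\end{lemma}

\begin{proof}
Let $\mu(v)=|v-a|^\gamma$. By \eqref{Ja}, \eqref{Ia} and the boundedness of $S$
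on $V$, it suffices to bound
\[
(\mu U,L_aSH)-(\mu SU,L_aH)=\big(\mu U,(L_aS-SL_a)H\big)+(Y,L_aH)
\]
by $C\jb a^{\gamma+2}\norm U_\gamma\norm H_V$, where $Y=S(\mu U)-\mu SU$. The
first term on the right is handled by \eqref{LS}. For the second, write
\[
\nabla Y(v)=\int\nabla\psi_\delta(v-u)\big(\mu(u)-\mu(v)\big)U(u)\,du
-\nabla\mu(v)\,SU(v).
\]
We have $|v-a||\nabla\mu|=\gamma\mu$. For $|u-v|\le\delta$ we also have
$|v-a||\mu(u)-\mu(v)|\le C\delta\jb{u-a}^\gamma$, as is seen by treating
$|v-a|\le2\delta$ and $|v-a|>2\delta$ separately. Since
$\delta\norm{\nabla\psi_\delta}_{L^1}\le C$, estimate \eqref{H1} gives
$N_a(Y)\le C\jb a^\gamma\norm U_\gamma$. We conclude by \eqref{sector} and
\eqref{Vup}.
\end{proof}

\section{A priori estimates}\label{s:apriori}

For $0<\eps\le1$, consider the damped cutoff problem
\begin{equation}\label{approx}
\partial_tf+v\cdot\partial_xf+\eps\jb v^{\gamma+1}f=Q_\eps(f,f),\qquad
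f|_{t=0}=f_{in}\mathbf 1_{|v|\le1/\eps}.
\end{equation}

\begin{theorem}\label{thm:unif}
Let $0\le f_{in}\in\mathscr X_\ell$ satisfy \eqref{finite}. For every
sufficiently small $\eta>0$ there is $T>0$ such that, for all sufficiently
small $\eps$, problem \eqref{approx} has a non-negative solution on $[0,T]$
with
\begin{gather}
\sup_t\norm f_{\mathscr X_\ell}^2+\int_0^T\Big(\norm{\jb v^lf}_{H^3_xV}^2
+\norm{\jb v^\ell f}_{L^2_xV}^2\Big)dt\le C,\label{u1}\\
\sup_{t,x}\norm{f(t,x,\cdot)-f_{in}(x,\cdot)}_l\le C\eta^{1/6},\label{u2}\\
|\partial_t(f,\phi)|+|\partial_x(f,\phi)|\le C\norm\phi_{C^2}\qquad
\text{for }\phi\in C_c^\infty(\R^3).\label{u3}
\end{gather}
If $f_{in}\in L^1_{\ell_0}$, then also
\begin{equation}\label{u4}
\sup_t\norm f_{L^1_{\ell_0}}+\int_0^T\norm f_{L^1_{\ell_0+\gamma}}dt\le C .
\end{equation}
\end{theorem}

We first solve the equation for fixed $\eps$. Let $p=\ell_0+\gamma+3$, and note
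that the truncated datum belongs to $X_p$.

\begin{lemma}\label{lem:loc}
For every non-negative datum $f_0\in X_p$, the equation in \eqref{approx} has a
non-negative solution in $C([0,t_0],X_l)\cap L^\infty([0,t_0],X_p)$. The time
$t_0>0$ depends only on $\eps$ and on an upper bound for $\norm{f_0}_{X_l}$.
\end{lemma}

\begin{proof}
Let $k\in\{l,p\}$. Apply Proposition \ref{prop:G} with the exponent
$k-\gamma/2$, and recall that $V=L^2_{\gamma/2}$ for $\eps>0$. It shows that
$Q_\eps(f,f)$ is the diagonal of a bounded bilinear map
$L^2_{\gamma+6}\times L^2_k\to L^2_{k-\gamma}$. Since $H^3(\T^3)$ is an
algebra,
\begin{gather*}
\norm{Q_\eps(f,f)}_{X_{k-\gamma}}\le C_\eps\norm f_{X_l}\norm f_{X_k},\\
\norm{Q_\eps(f,f)-Q_\eps(g,g)}_{X_{l-\gamma}}
\le C_\eps\big(\norm f_{X_l}+\norm g_{X_l}\big)\norm{f-g}_{X_l}.
\end{gather*}
Consider the closed set of non-negative $f\in C([0,t_0],X_l)$ such that
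$\sup_t\norm f_{X_k}\le2\norm{f_0}_{X_k}$ for $k=l$ and $k=p$. On this set the
loss term of $Q_\eps(f,f)$ is at most $K\jb v^\gamma f$, with
$K=C_\eps\norm{f_0}_{X_l}$. Put
$\Lambda=v\cdot\partial_x+\eps\jb v^{\gamma+1}+K\jb v^\gamma$. The semigroup
$e^{-t\Lambda}$ preserves positivity and has norm at most $1$ on $X_k$. It maps
$X_{k-\gamma}$ into $X_k$ with norm at most $(\eps t)^{-\gamma/(\gamma+1)}$,
which is integrable at $t=0$. Hence, for small $t_0$, the map
\[
f\mapsto e^{-t\Lambda}f_0+\int_0^te^{-(t-t')\Lambda}
\big[Q_\eps(f,f)+K\jb v^\gamma f\big](t')\,dt'
\]
preserves the set and is a contraction in $C([0,t_0],X_l)$.
\end{proof}

\begin{proof}[Completing the proof of Theorem \ref{thm:unif}]
Let $M=\norm{f_{in}}_{X_l}+1$. For small $\eps$, the truncated datum has mass
at least $3m_0/4$ at every $x$. Using Lemma \ref{lem:loc}, continue the
solution up to the first time $T^\eps$ at which
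\begin{equation}\label{stop}
\norm f_{X_l}=M\qquad\text{or}\qquad\min_x\int f\,dv=\frac{m_0}2,
\end{equation}
and put $T^\eps=1$ if this does not happen before time $1$. We work on
$[0,T^\eps]$. There $f$ is bounded in $W^{1,\infty}_xL^2_l$ by Sobolev's
embedding. Hence $f(t,x,\cdot)\in\mathcal G_R$ with $R=R(M,m_0)$, and
\eqref{u3} follows from the equation and \eqref{dom}. The collision and damping
terms lie in $L^\infty_tX_{\ell_0+2}$, which justifies the computations below.
The damping term has a good sign in each of them.

{\it Step 1 (Weights and moments).} Let $k\in\{l,\ell\}$, $F=\jb v^kf$ and
$F_{in}=\jb v^kf_{in}$. By \eqref{rep}, \eqref{coer} and Gronwall's lemma,
\begin{equation}\label{e0}
\norm{F(t)}_{L^2_{x,v}}^2+\lambda\int_0^t\norm F_{L^2_xV}^2\,dt'
\le e^{Ct}\norm{F_{in}}_{L^2_{x,v}}^2 .
\end{equation}
In the same way, Lemma \ref{lem:mom} with $k=\ell_0$ gives \eqref{u4} on
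$[0,T^\eps]$.

{\it Step 2 (The dissipation is small for short times).} From now on $k=l$.
Expanding the square, we deduce from \eqref{e0} that
\[
\norm{F(t)-F_{in}}_{L^2_{x,v}}^2+\lambda\int_0^t\norm F_{L^2_xV}^2\,dt'
\le Ct+2\big(F_{in}-F(t),F_{in}\big)_{L^2_{x,v}} .
\]
Choose $\phi\in C_c^\infty(\T^3\times\R^3)$ with
$\norm{F_{in}-\phi}_{L^2_{x,v}}\le\eta$. Take $\eps$ so small that
$|v|\le1/\eps$ on the support of $\phi$. Then \eqref{u3} gives
$|(F_{in}-F(t),\phi)_{L^2_{x,v}}|\le C_\phi t$, so the right side above is at
most $C_\phi t+4M\eta$. Hence there is $T\in(0,\eta]$, independent of $\eps$,
such that
\begin{equation}\label{small}
\norm{F(t)-F_{in}}_{L^2_{x,v}}^2+\int_0^t\norm F_{L^2_xV}^2\,dt'\le C\eta
\qquad\text{for }t\le\min(T,T^\eps).
\end{equation}

{\it Step 3 (Spatial derivatives).} By \eqref{rep} and Leibniz's formula,
\[
\frac12\frac d{dt}\norm f_{X_l}^2\le\sum_{|\alpha|\le3}\sum_{\beta\le\alpha}
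\binom\alpha\beta\int_{\T^3}\Gamma\big(\partial_x^\beta f,
\partial_x^{\alpha-\beta}F,\partial_x^\alpha F\big)\,dx .
\]
We use \eqref{coer} for $\beta=0$ and \eqref{up} for $\beta\ne0$. For
$|\beta|=1,2,3$, estimate the product
$\norm{\partial_x^\beta f}_l\norm{\partial_x^{\alpha-\beta}F}_V$ in
$L^\infty_x\times L^2_x$, $L^4_x\times L^4_x$ and $L^2_x\times L^\infty_x$
respectively. By Sobolev's embedding, its $L^2_x$ norm is at most
$CM\norm F_{H^2_xV}$. Since
$\norm F_{H^2_xV}\le C\norm F_{L^2_xV}^{1/3}\norm F_{H^3_xV}^{2/3}$, Young's
inequality gives
\[
\frac d{dt}\norm f_{X_l}^2+\lambda\norm F_{H^3_xV}^2\le C+C\norm F_{L^2_xV}^2 .
\]
With \eqref{small} we obtain, for $t\le\min(T,T^\eps)$,
\begin{equation}\label{e3}
\norm{f(t)}_{X_l}^2+\lambda\int_0^t\norm F_{H^3_xV}^2\,dt'
\le\norm{f_{in}}_{X_l}^2+C\eta .
\end{equation}

{\it Step 4 (Conclusion).} Interpolation between \eqref{small} and the bound in
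$X_l$ gives $\norm{F(t)-F_{in}}_{H^2_xL^2_v}\le C\eta^{1/6}$. This implies
\eqref{u2} for $t\le\min(T,T^\eps)$. If $\eta$ is small, then \eqref{e3} and
\eqref{u2} exclude both alternatives in \eqref{stop} on this interval. Hence
$T^\eps>T$, and \eqref{u1} follows from \eqref{e3} and from \eqref{e0} with
$k=\ell$.
\end{proof}

\section{Proof of the main result}\label{s:proof}

\subsection{Existence}

Let $f^\eps$ be the solutions given by Theorem \ref{thm:unif}. By \eqref{u1},
\eqref{u3} and the Arzel\`a--Ascoli theorem, there is a sequence $\eps\to0$
along which $f^\eps(t,x,\cdot)$ converges weakly in $L^2_l$, for every $(t,x)$,
to a limit $f(t,x,\cdot)\ge0$. Then $f^\eps(v)f^\eps(a)$ converges weakly to
$f(v)f(a)$ in $L^2_l\otimes L^2_l$. For $\phi\in C_c^\infty(\R^3)$, the kernel
$|v-a|^\gamma L_a\phi(v)$ converges strongly in the dual of this space, by
\eqref{dom}. Thus $(Q_\eps(f^\eps,f^\eps),\phi)\to(Q(f,f),\phi)$ pointwise and
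boundedly in $(t,x)$. The damping term tends to zero, so $f$ solves \eqref{eq}.

The bounds \eqref{u1}, \eqref{u2} and \eqref{u4} pass to the limit by weak
lower semicontinuity. For the dissipation in \eqref{u1}, first replace $V_\eps$
by the weaker norm of $V_{\eps'}$ with $\eps'>\eps$ fixed, then let $\eps\to0$,
and finally let $\eps'\to0$. This gives
\begin{equation}\label{fV}
\jb v^lf\in L^2([0,T],H^3_xV_0),\qquad\jb v^\ell f\in L^2([0,T],L^2_xV_0).
\end{equation}
By Lemma \ref{lem:V}, $f\in L^2([0,T],\mathcal Y_\ell)$.

It remains to check $\boldsymbol{(H)}$. By \eqref{u2}, the mass and the energy
of $f$ differ from those of $f_{in}$ by at most $C\eta^{1/6}$. For the entropy,
we use
\[
|y\log y-z\log z|\le C|y-z|^{3/4}+C|y-z|(y+z)\qquad(y,z\ge0)
\]
and $\int|h|^{3/4}dv\le C\norm h_l^{3/4}$. They show that the entropies differ
by at most $C\eta^{1/8}$. Taking $\eta$ small, we obtain $\boldsymbol{(H)}$.
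This proves Theorem \ref{main}(i).

\subsection{Uniqueness}

Let $g$ be as in Theorem \ref{main}(ii). Constants may now depend on $f$ and
$g$. Both functions are bounded in $W^{1,\infty}_xL^2_l$, and
$g(t,x,\cdot)\in\mathcal G_R$ for some $R$. Take $k=\gamma+6$ and set
\[
W=\jb v^k,\qquad w=g-f,\qquad U=Ww,\qquad F=Wf .
\]
Then $\norm U_\gamma$ and $\norm{v\cdot\partial_xU}$ are bounded in $(t,x)$. By
\eqref{fV} and Lemma \ref{lem:V}, the function $\sup_x\norm F_{V_0}$ belongs to
$L^2(0,T)$.

{\it Step 1 (A mollified identity).} Test the equation for $w$ with
$W\psi_\delta(y-\cdot)$, multiply by $SU(y)$, and integrate in time, in $x$ and
over $|y|\le n$. The resulting test functions $WS(\mathbf 1_{B_n}SU)$ and their
first two $v$-derivatives are bounded by $C_\delta W$. Since $l\ge k+\gamma+4$,
estimate \eqref{dom} allows us to let $n\to\infty$. We get, for almost every
$t$,
\begin{equation}\label{id}
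\frac12\norm{SU(t)}_{L^2_{x,v}}^2
+\int_0^t(v\cdot\partial_xU,S^2U)_{L^2_{x,v}}\,dt'
=\int_0^t\!\!\int_{\T^3}q_0\,dx\,dt',
\end{equation}
where $q_\eps=\big(Q_\eps(g,g)-Q_\eps(f,f),WS^2U\big)$. For fixed $\delta$,
estimate \eqref{dom} also shows that $q_\eps\to q_0$ boundedly. For $\eps>0$,
\eqref{rep} gives
\[
q_\eps=\Gamma_\eps(g,U,S^2U)+\Gamma_\eps(w,F,S^2U).
\]

{\it Step 2 (Finite dissipation).} Apply Lemma \ref{lem:com} with $H=SU$ and
\eqref{coer} to the first term, and \eqref{up} to the second. Since $S$ is
bounded on $V_\eps$, Young's inequality gives
\[
q_\eps\le-\lambda\norm{SU}_{V_\eps}^2+C\big(1+\norm F_{V_0}^2\big).
\]
Let $\eps\to0$ and insert the result in \eqref{id}. It follows that $SU$, and
hence $S^2U$, is bounded uniformly in $\delta$ in the Hilbert space
$\mathcal V=L^2([0,T]\times\T^3,V_0)$. Therefore $U\in\mathcal V$, and
$S^2U\rightharpoonup U$ weakly in $\mathcal V$ as $\delta\to0$.

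{\it Step 3 (Conclusion).} Fix $t$. By \eqref{up} and Step 2, the linear forms
\[
\mathcal J_\eps(H)=\int_0^t\!\!\int_{\T^3}
\big[\Gamma_\eps(g,U,H)+\Gamma_\eps(w,F,H)\big]\,dx\,dt'
\]
are uniformly bounded on $\mathcal V$. Let $\mathcal J$ be their weak limit
along a sequence $\eps\to0$. The right side of \eqref{id} equals
$\mathcal J(S^2U)$. Now let $\delta\to0$. Since
$(v\cdot\partial_xU,U)_{L^2_{x,v}}=0$, we obtain
\[
\frac12\norm{U(t)}_{L^2_{x,v}}^2=\mathcal J(U)=\lim\mathcal J_\eps(U).
\]
By \eqref{coer}, \eqref{up} and $\norm w_{\gamma+6}=\norm U$, the integrand of
$\mathcal J_\eps(U)$ is at most
\[
-\lambda\norm U_{V_\eps}^2+C\norm U^2+C\norm U\norm F_{V_0}\norm U_{V_\eps}
\le C\big(1+\norm F_{V_0}^2\big)\norm U^2 .
\]
Hence
\[
\norm{U(t)}_{L^2_{x,v}}^2\le C\int_0^t\Big(1+\sup_x\norm F_{V_0}^2\Big)
\norm U_{L^2_{x,v}}^2\,dt',
\]
and Gronwall's lemma gives $U=0$ on $[0,T]$. This completes the proof of
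Theorem \ref{main}.\qed

\appendix

\section{The time exponent in the moment bound}\label{app}

We justify the correction made in Remark \ref{rem:time}. Let $\gamma>0$,
$\ell_0>\ell\ge3\rho$ and $0<\kappa<\gamma/2$. The datum
$f_{in}=\jb v^{-\ell_0-3-\kappa}$ belongs to $L^1_{\ell_0}\cap\mathscr X_\ell$
and satisfies \eqref{finite} with suitable constants. By translation
invariance, a unique solution with this datum cannot depend on $x$. The next
result thus shows that the time exponent $2$ cannot hold together with the
other assertions of the theorem.

\begin{proposition}
For this datum and any $T>0$, no non-negative solution independent of $x$
belongs to $L^\infty([0,T],L^1_{\ell_0})\cap L^2([0,T],L^1_{\ell_0+\gamma})$.
\end{proposition}

\begin{proof}
Suppose that $f$ is such a solution. Take a smooth function $0\le\phi\le1$,
equal to $1$ for $1\le|v|\le2$ and supported in $\frac12\le|v|\le3$. For large
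$n$, put $\phi_n=\phi(\cdot/n)$ and $Y(t)=\int_{n/2\le|v|\le3n}f\,dv$. Outside
the annulus $n/2\le|v|\le3n$ we have $\E\phi_n'-\phi_n\ge0$. Inside it,
$r\le Cn\jb a$, so \eqref{taylor} gives
\[
|v-a|^\gamma|\E\phi_n'-\phi_n|\le C\sn^2n^\gamma\jb a^{\gamma+2}.
\]
As $\ell_0>\gamma+2$, it follows that $\frac d{dt}(f,\phi_n)\ge-Cn^\gamma Y$.
Hence $(f_{in},\phi_n)\le Y(t)+Cn^\gamma\int_0^tY\,dt'$. Averaging over
$0\le t\le n^{-\gamma}$, we find
\[
\lambda n^{-\ell_0-\kappa}\le(f_{in},\phi_n)
\le Cn^\gamma\int_0^{n^{-\gamma}}Y\,dt
\le Cn^{\gamma/2}\norm Y_{L^2(0,T)}\le Cn^{-\ell_0-\gamma/2}.
\]
This is impossible for large $n$, since $\kappa<\gamma/2$.
\end{proof}

\end{document}
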